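\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\II}{\mathsf{I}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Covert Communication When the Receiver and the Eavesdropper Face Different Additive Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider covert communication over memoryless additive-noise channels in which the receiver and the eavesdropper have different noise laws. For a class of eavesdropper noises that includes the generalized Gaussian, exponential, and symmetric stable laws, and for an arbitrary receiver noise, we determine the square-root scaling constant at every positive key rate. With unlimited key, it is $\sqrt2$ times the least standard deviation of a statistic of the eavesdropper's output whose mean increment dominates the receiver's divergence. This constant can be infinite. Under moment conditions alone, we give a single-letter expression for the throughput that remains valid in that case. We evaluate it for smooth eavesdropper noise, obtaining for instance throughputs of order $n^{3/4}$ and $\sqrt n(\ln n)^{3/4}$ with exact constants.
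\end{abstract}

\section{Introduction}
\IEEEPARstart{C}{overt} signals must be decodable by their intended receiver while looking like silence to an eavesdropper. Over $n$ uses of a Gaussian channel \cite{BGT} or a binary symmetric channel \cite{CBJ}, such signals carry on the order of $\sqrt n$ nats. The constant $L$ in this \emph{square-root law}, and the secret key needed to attain it, were found for discrete memoryless and Gaussian channels in \cite{WWZ,Bloch}.

For additive noise $Z$ with a general density $p$, Bouette, Luzzi, and Wang \cite{BLW}, extending \cite{BLW0}, proved under integrability conditions that
\begin{equation}\label{eq:BLW}
L\le\sqrt{2\Var[\ln p(Z)]}.
\end{equation}
They proved equality when, among other conditions, the densities proportional to $p^{1-\gamma}$ can be produced at the channel output for small $\gamma>0$. Both results require the receiver and the eavesdropper to have the same noise law. Apart from a pair of Gaussians, the case of different laws is left open in \cite[Sec.~VII]{BLW}.

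This paper treats that case. Let $P$ be the law of the receiver's noise, $P_x$ its shift by $x$, and $W$ the eavesdropper's noise. If the law of $W$ is regular in the sense of Assumption~\ref{as:Q} below, then for \emph{every} $P$,
\begin{equation}\label{eq:main}
L=\min\Bigl\{\sqrt{2\Var[f(W)]}\colon\ \E f(x+W)-\E f(W)\ge D(P_x\|P)\text{ for all usable inputs }x\Bigr\}.
\end{equation}
The bound \eqref{eq:BLW} is the choice $f=-\ln p$. We also find $L$ at every positive key rate.

With two noise laws there may be no feasible $f$, and then the square-root law fails. We determine the throughput in this regime too. For example, a receiver with uniform noise can get on the order of $n^{3/4}$ nats past a Gaussian eavesdropper. A receiver with Gaussian noise can get on the order of $\sqrt n(\ln n)^{3/4}$ nats past a Cauchy eavesdropper.

The closest earlier results, besides \cite{BLW}, are the following. A formula for $L$ as a ratio of a mean divergence to the square root of a $\chi^2$-divergence is known for finite alphabets \cite[Th.~2]{WWZ}, \cite[Cor.~3]{Bloch} and for noncoherent Rayleigh fading \cite{TSB}. We show that \eqref{eq:main} is the dual of this ratio; the duality is of the kind that Barankin \cite{Bar} used for unbiased estimation. The main work lies in the converse, where inputs may be arbitrarily small or large and the ratio can be wrong (Section~\ref{sec:concl}). Our single-letter expression extends \cite[Th.~1]{WWZ}. Throughputs of order $\sqrt n\ln n$ occur for discrete channels whose outputs have unequal supports \cite{Bloch}. The dependence of low-power capacity on the support and the tails of the noise was studied by Prelov \cite{Pre}.

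Section~\ref{sec:setup} describes the model. Sections~\ref{sec:upper} and~\ref{sec:tight} prove the two halves of \eqref{eq:main}, and Section~\ref{sec:beyond} deals with larger throughputs. Examples are in Section~\ref{sec:ex}, the key length is in Section~\ref{sec:key}, and Section~\ref{sec:concl} discusses the limits of the results.

\section{Problem Setup}\label{sec:setup}
The receiver and the eavesdropper observe, respectively,
\begin{equation}
Y_i=X_i+Z_i,\qquad V_i=X_i+W_i,\qquad i=1,\dots,n,
\end{equation}
where the $Z_i$ are i.i.d.\ with law $P$, the $W_i$ are i.i.d.\ with law $Q$, and the noise is independent of the input. The encoder maps a message and a key, independent and uniform on finite sets $\cM$ and $\cK$, to $X^n\in\R^n$. The decoder knows the key. The eavesdropper knows only the code. Given $\Delta>0$, a code is \emph{covert} if $D(P_{V^n}\|Q^{\times n})\le\Delta$. Let $A_n(\Delta,\epsilon)$ be the supremum of $\ln|\cM|$ over covert codes with average error probability at most $\epsilon$, and let
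\begin{equation}\label{eq:L}
L=\lim_{\epsilon\downarrow0}\liminf_{n\to\infty}\frac{A_n(\Delta,\epsilon)}{\sqrt{n\Delta}}.
\end{equation}
We write $A_n\approx a_n$ if the limits inferior and superior of $A_n(\Delta,\epsilon)/a_n$ both tend to $1$ as $\epsilon\downarrow0$. The letter $c$ denotes positive constants that may change from line to line and may depend on parameters that are held fixed. Throughout,
\[
t_n=\sqrt{2\Delta/n},\qquad T=\ln(1/t),\qquad \omega(x)=\ln(2+|x|).
\]

Let $d(x)=D(P_x\|P)$ and $e(x)=D(Q_x\|Q)$, where the subscript denotes a shift. The usable inputs are $\cX=\{x\colon e(x)<\infty\}$. An \emph{input law} $\mu$ is a finitely supported probability measure on $\R$. For $X\sim\mu$, put
\[
\II(\mu)=I(X;X+Z),\qquad \DD(\mu)=D(\mu*Q\|Q),\qquad C(t)=\sup\{\II(\mu)\colon \DD(\mu)\le t^2/2\}.
\]
Since $\int e\dd\mu=I(X;X+W)+\DD(\mu)$, an input law with $\DD(\mu)<\infty$ is supported on $\cX$. For every law $R$,
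\begin{equation}\label{eq:golden}
\II(\mu)\le\int D(P_x\|R)\dd\mu(x),\quad\text{with equality for }R=\mu*P.
\end{equation}
Let $\bar\mu$ be the input law of a covert code, averaged over message, key, and time. Fano's inequality, concavity of $\II$, and superadditivity and convexity of the divergence give, as in \cite{WWZ,BLW},
\begin{equation}\label{eq:fano}
(1-\epsilon)\ln|\cM|\le n\II(\bar\mu)+\ln2,\qquad \DD(\bar\mu)\le t_n^2/2 .
\end{equation}

Unless stated otherwise, $\nu$ denotes a finitely supported nonnegative measure on $\cX$, with total mass $|\nu|$. Put $\ell_x=\mathrm dQ_x/\mathrm dQ$, $g_x=\ell_x-1$, and $g_\nu=\int g_x\dd\nu$. Unlabeled norms and inner products are those of $L^2(Q)$. Then $\DD(\mu)=\int\psi(g_\mu)\dd Q$, where $\psi(y)=(1+y)\ln(1+y)-y$. With $\Psi(y)=|y|\ln(1+|y|)$ and $y^-=\max(-y,0)$, we have for $y\ge-1$
\begin{equation}\label{eq:psi}
\tfrac12\Psi(y)\le\psi(y)\le2\Psi(y),\qquad \psi(y)\le\tfrac12y^2+\tfrac12(y^-)^3 .
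\end{equation}

\begin{assumption}[Regular noise]\label{as:Q}
The law $Q$ has a bounded density $q$, and $\E|W|^s<\infty$ for some $s>0$. The set $\{q>0\}$ is $\R$ or $(0,\infty)$; call its closure $\mathcal S$. For some $w_0>2$:
\begin{enumerate}
\item $q(w-x)/q(w)$ is bounded over $x\in\mathcal S$ and $|w|\le w_0$ with $q(w)>0$;
\item $q$ is $C^2$ for $|w|>w_0-1$, and $G(w)=1+\sup_{|y|\le1}(|q'|+|q''|)(w+y)/q(w)$ is square-integrable under $Q$ on $\{|w|>w_0\}$;
\item $\E[\Lambda^*(W)^2]<\infty$, where $\Lambda(x)=\ln\int\ell_x^3\dd Q$ and $\Lambda^*(w)=\sup\{\Lambda(x)\colon x\in\mathcal S,\ |x-w|<1\}$.
\end{enumerate}
We call such a $Q$ \emph{regular}. We call it \emph{smooth} if, in addition, $q$ is positive and $C^2$ on all of $\R$.
\end{assumption}

Generalized Gaussian laws of every shape, generalized gamma laws with bounded density, Student laws, and symmetric stable laws are regular (Appendix~\ref{app:reg}). Part 3) makes $\Lambda$ locally bounded on $\mathcal S$. Hence $\cX=\mathcal S$ and $\|g_x\|$ is locally bounded. For $|x|\le1$ and $|w|>w_0$, Taylor's formula gives
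\begin{equation}\label{eq:taylor}
g_x=-x\,q'/q+x^2h_x,\qquad h_x(w)=\int_0^1(1-\theta)\frac{q''(w-\theta x)}{q(w)}\dd\theta,\qquad |q'/q|,\,|h_x|\le G .
\end{equation}
If $Q$ is smooth, then \eqref{eq:taylor} holds for all $w$, $G\in L^2(Q)$, and $x\mapsto h_x$ is continuous in $L^2(Q)$.

\begin{lemma}\label{lem:four}
For every $\nu$,
\[
\int\min(x^2,1)\dd\nu+\Bigl|\int_{|x|\le1}x\dd\nu\Bigr|\le c\int|g_\nu|\dd Q .
\]
In particular, the left-hand side is at most $ct$ for an input law with $\DD(\mu)\le t^2/2$.
\end{lemma}
\begin{IEEEproof}
Choose $\xi_0>0$ such that the characteristic function $\hat Q$ has modulus at least $1/2$ on $[0,\xi_0]$. For $\xi$ in this interval, the identity $\int e^{i\xi w}g_\nu\dd Q=\hat Q(\xi)\int(e^{i\xi x}-1)\dd\nu$ gives $|\int(e^{i\xi x}-1)\dd\nu|\le2\int|g_\nu|\dd Q$. Averaging the real part over $\xi$ bounds the first term, because $1-\sin(\xi_0x)/(\xi_0x)\ge\min(x^2,1)/c$. The imaginary part at $\xi_0$ then bounds the second term. The last claim is Pinsker's inequality.
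\end{IEEEproof}

\section{A General Upper Bound on $L$}\label{sec:upper}
Call $f\in L^2(Q)$ \emph{admissible} if $\E f(x+W)-\E f(W)\ge d(x)$ for all $x\in\cX$.

\begin{theorem}\label{th:upper}
Let $P$ be arbitrary and let $f$ be admissible. Suppose that $Q$ is regular, or that $\E e^{\theta f(W)}<\infty$ for some $\theta>0$. Then $L\le\sqrt{2\Var[f(W)]}$. This remains true with a limit superior in \eqref{eq:L}.
\end{theorem}

If $f\in L^2(Q)$ has such an exponential moment, then, uniformly over $\DD(\mu)\le t^2/2$ as $t\downarrow0$,
\begin{equation}\label{eq:DV}
\int fg_\mu\dd Q\le\bigl(\sqrt{\Var[f(W)]}+o(1)\bigr)t .
\end{equation}
Indeed, for centered $f$, the Donsker--Varadhan inequality and dominated convergence give
\[
\theta\int fg_\mu\dd Q\le t^2/2+\ln\E e^{\theta f(W)}=t^2/2+\theta^2\bigl(\|f\|^2/2+o(1)\bigr)
\]
as $\theta\downarrow0$, and we take $\theta=t/\|f\|$.

The optimal $f$ need not have an exponential moment. We therefore show that, after a small part of the input is discarded, a bound on divergence becomes a bound in $L^2(Q)$.

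\begin{lemma}\label{lem:trunc}
Let $Q$ be regular and $\cE_t=\{x\in\cX\colon|x|>1,\ \Lambda(x)>T/2\}$. Given $\mu$ with $\DD(\mu)\le t^2/2$, let $\mu'$ be obtained by moving the mass of $\cE_t$ to $0$. Uniformly in $\mu$ as $t\downarrow0$:
\begin{enumerate}
\item $\int_{|x|>1}\omega\dd\mu=O(t)$ and $\int_{\cE_t}(\omega+T)\dd\mu=o(t)$;
\item $\langle f,g_{\mu'}\rangle\le(\|f\|+o(1))t$ for each fixed $f\in L^2(Q)$;
\item if $Q$ is smooth, then $\|g_{\mu'}\|\le(1+o(1))t$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Write $g_\mu=a+b$, where
\[
a=\int_{|x|\le1}g_x\dd\mu-\mu\{|x|>1\},\qquad b=\int_{|x|>1}\ell_x\dd\mu\ge0 .
\]
For $|w|>w_0$, Lemma~\ref{lem:four} and \eqref{eq:taylor} give $|a|\le ctG$. For $|w|\le w_0$, part 1) of Assumption~\ref{as:Q} gives $b\le ct$ and $|g_\mu|\le c$, so that $g_\mu^2\le c\psi(g_\mu)$ there. Hence $\|a\|\le ct$. Since $\Psi(b)\le4\Psi(g_\mu)+4a^2$, we get $\int\Psi(b)\dd Q\le ct^2$ from \eqref{eq:psi}. Thus
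\begin{equation}\label{eq:b}
\|b\one_{b\le1}\|\le ct,\qquad \int_{b>1}b\ln(1+b)\dd Q\le ct^2,\qquad Q\{b>1\}\le ct^2 .
\end{equation}
The inequality $b\,s\omega/3\le b\ln b+e^{s\omega/3}$ and H\"older's inequality now give
\[
\int_{b>1}\omega b\dd Q\le ct^2+c\,Q\{b>1\}^{2/3}\le ct^{4/3}.
\]

We first prove 1). Let $\cE\subset\cX\setminus[-1,1]$, and let $\cE^+$ be its open $1$-neighborhood. For $x\in\cE$ we have $Q_x((x-1,x+1))=Q((-1,1))>0$, and $\omega(x)\le2\omega(w)$ on this interval. Therefore
\begin{align*}
\mu(\cE)&\le c\int_{\cE^+}b\dd Q\le ct\sqrt{Q(\cE^+)}+ct^2,\\
\int_{\cE}\omega\dd\mu&\le c\int_{\cE^+}\omega b\dd Q\le ct\|\omega\one_{\cE^+}\|+ct^{4/3}.
\end{align*}
The choice $\cE=\cX\setminus[-1,1]$ gives the first claim. The second follows because $Q(\cE_t^+)\le Q\{\Lambda^*>T/2\}=o(T^{-2})$.

We next prove 2). Let $m=\mu(\cE_t)=o(t)$ and $b'=\int_{|x|>1,\,x\notin\cE_t}\ell_x\dd\mu\le b$, so that $g_{\mu'}=a+m+b'$. By Minkowski's inequality,
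\begin{equation}\label{eq:cube}
\int(b')^3\dd Q\le(ct)^3e^{T/2}=ct^{5/2}.
\end{equation}
On $\{b'\le1\}$ we have $b'\le\min(b,1)$, and elsewhere $(b')^2\le(b')^3$. So \eqref{eq:b} and \eqref{eq:cube} give $\|g_{\mu'}\|\le ct$. For bounded $f$, claim 2) follows from \eqref{eq:DV} and $\int|g_\mu-g_{\mu'}|\dd Q\le2m$. It extends to all $f$ because bounded functions are dense and $g_{\mu'}/t$ is bounded in $L^2(Q)$.

Finally we prove 3). Write $g=g_{\mu'}$, fix $M>0$ and a small $\eta>0$, and put $F=g\one\{-Mt\le g\le\eta\}$. Now $|a+m|\le ctG$ everywhere. Thus $g\ge-ctG$, and on $\{g>\eta\}$ we have $\eta<g\le2\max(ctG,b')$. With \eqref{eq:cube} this gives
\begin{equation}\label{eq:gF}
\|g-F\|^2\le ct^2\int_{cG>M}G^2\dd Q+o(t^2).
\end{equation}
Convex duality gives $\psi(y)\ge yF-(e^F-1-F)\ge yF-e^\eta F^2/2$. Also $g_\mu=g+(b-b')-m$, where $b-b'$ is nonnegative with mean $m$. Hence
\[
t^2/2\ge\langle F,g_\mu\rangle-e^\eta\|F\|^2/2\ge(1-e^\eta/2)\|F\|^2-Mtm-m\|F\|,
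\]
and the last two terms are $o(t^2)$. Combine this with \eqref{eq:gF}, and let $t\downarrow0$, then $\eta\downarrow0$ and $M\to\infty$.
\end{IEEEproof}

\begin{lemma}\label{lem:split}
Suppose that $\II$ is bounded on input laws supported in $[0,1]$. If $\mu'$ is obtained from $\mu$ by moving the mass of a set $\cE$ to $0$, then
\[
\II(\mu)\le\II(\mu')+H_{\rm b}(\mu(\cE))+c\int_\cE\omega\dd\mu,
\]
where $H_{\rm b}$ is the binary entropy function.
\end{lemma}
\begin{IEEEproof}
Condition on $\one\{X\in\cE\}$, at a cost of $H_{\rm b}(\mu(\cE))$. By concavity, the event $X\notin\cE$ contributes at most $\II(\mu')$. Given $X\in\cE$, the mutual information is at most $H(\lfloor X\rfloor\,|\,X\in\cE)+c$. Comparison with the law proportional to $(1+|j|)^{-2}$ on the integers bounds this by $c\,\E[\omega(X)|X\in\cE]$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:upper}]
We may assume that $f$ is centered. By \eqref{eq:fano}, it suffices to show that $\II(\mu)\le(\|f\|+o(1))t$ when $\DD(\mu)\le t^2/2$. If $f$ has an exponential moment, this follows from $\II(\mu)\le\int d\dd\mu\le\int fg_\mu\dd Q$ and \eqref{eq:DV}.

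If $Q$ is regular, then $d(x)\le\|f\|\|g_x\|$ is bounded on $[0,1]$, so Lemma~\ref{lem:split} applies by \eqref{eq:golden}. Together with Lemma~\ref{lem:trunc}, it gives
\begin{equation}\label{eq:Imu}
\II(\mu)\le\int d\dd\mu'+o(t)\le\langle f,g_{\mu'}\rangle+o(t)\le(\|f\|+o(1))t .
\end{equation}
\end{IEEEproof}

\begin{remark}
Suppose that $Z=W+U$ with $U$ independent of $W$, that $\E[(\ln p(Z))^2]<\infty$, and that $\int p^\zeta<\infty$ for some $\zeta\in(0,1)$. Then $f(w)=-\E\ln p(w+U)$ is admissible, and it has an exponential moment by Jensen's inequality. Hence
\[
L\le\sqrt{2\Var\bigl[\E[\ln p(Z)\,|\,W]\bigr]}.
\]
The case $U=0$ is \cite[Th.~1]{BLW}.
\end{remark}

\section{Tightness of the Upper Bound}\label{sec:tight}
For $u\colon\cX\to(-\infty,\infty]$ with $u(0)=0$, define
\[
N(u)=\sup\Bigl\{\int u\dd\nu\colon\|g_\nu\|\le1\Bigr\}.
\]
Note that $\|g_\nu\|^2=\chi^2(\nu*Q\|Q)$ when $|\nu|=1$.

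\begin{theorem}\label{th:exact}
If $Q$ is regular and $P$ is any probability law, then
\[
L=\sqrt2\,N(d)=\min_{f\text{ admissible}}\sqrt{2\Var[f(W)]},
\]
where $\min\emptyset=\infty$. Moreover $L>0$, so the square-root law holds if and only if an admissible function exists.
\end{theorem}

\begin{lemma}\label{lem:dual}
If $Q$ is regular, then $N(u)=\min\{\|f\|\colon\langle f,g_x\rangle\ge u(x)\text{ for all }x\in\cX\}$.
\end{lemma}
\begin{IEEEproof}
Every feasible $f$ has $\|f\|\ge N(u)$ by the Cauchy--Schwarz inequality. For the other direction we use the Mazur--Orlicz argument. Let $N=N(u)<\infty$, so that $\int u\dd\nu\le N\|g_\nu\|$ for all $\nu$. The functional
\[
\pi(v)=\inf_\nu\Bigl\{N\|v+g_\nu\|-\int u\dd\nu\Bigr\},\qquad v\in L^2(Q),
\]
is sublinear, and $|\pi(v)|\le N\|v\|$. By the Hahn--Banach theorem it dominates some $\langle f,\cdot\rangle$. Then $\|f\|\le N$ and $\langle f,-g_x\rangle\le\pi(-g_x)\le-u(x)$.
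\end{IEEEproof}

We use random codes $\mathsf C$ with $|\cM||\cK|$ independent codewords of law $\mu^{\times n}$. Let $\jmath=\sum_i\ln\bigl(\ell_{X_i}(V_i)/(1+g_\mu(V_i))\bigr)$, where the $X_i$ are i.i.d.\ with law $\mu$. Jensen's inequality, applied to the codewords that were not sent, gives the resolvability bound (cf.\ \cite{Hay})
\begin{equation}\label{eq:resolv}
\E\,D(P_{V^n|\mathsf C}\|Q^{\times n})\le n\DD(\mu)+\E\ln\Bigl(1+\frac{e^{\jmath}}{|\cM||\cK|}\Bigr).
\end{equation}
Since $\mu$ has finite support, $\jmath$ is bounded above, and the last term vanishes as $|\cK|\to\infty$. Suppose that the right-hand side is at most $(1-\eta)\Delta$ and that the expected error probability is below $\eta\epsilon$. By Markov's inequality, some code is then covert and has error probability at most $\epsilon$.

\begin{IEEEproof}[Proof of Theorem~\ref{th:exact}]
Since $g_x$ has mean zero, Lemma~\ref{lem:dual} gives the second equality, and Theorem~\ref{th:upper} gives $L\le\sqrt2N(d)$. Also $N(d)>0$, because $d(1)>0$.

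For achievability, fix $\nu$ with $\nu\{0\}=0$ and $\|g_\nu\|<1$, and fix $0<r<r'<\int d\dd\nu$. With $t=t_n$, let
\begin{equation}\label{eq:sparse}
\mu=(1-t|\nu|)\delta_0+t\nu .
\end{equation}
Then $g_\mu=tg_\nu\ge-t|\nu|$, so \eqref{eq:psi} gives $n\DD(\mu)\le\Delta\|g_\nu\|^2+o(1)$. By \eqref{eq:resolv}, it remains to show that $\ln|\cM|=(r+o(1))nt$ allows a vanishing expected error probability.

The Donsker--Varadhan formula provides bounded functions $f_x$, for $x$ in the support of $\nu$, such that $\int e^{f_x}\dd P=1$ and $\sum_x\nu\{x\}\int f_x\dd P_x>r'$. Put $f_0=0$. The decoder looks for a unique codeword $x^n$, among those of the given key, whose score $\sum_if_{x_i}(Y_i)$ exceeds $r'nt$.

The score of the transmitted codeword has mean $r''nt$ with $r''>r'$, and variance $O(nt)$. It therefore passes with probability tending to one. If $\bar X\sim\mu$ is independent of $(X,Y)$, then $\E e^{f_{\bar X}(Y)}\le1+ct^2$, because the conditional expectation equals $1$ whenever $X=0$ or $\bar X=0$. So each other codeword passes with probability at most $e^{cnt^2-r'nt}=O(e^{-r'nt})$. The union bound and $nt=\sqrt{2n\Delta}$ complete the proof.
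\end{IEEEproof}

\section{Beyond the Square-Root Law}\label{sec:beyond}
To find the throughput when $L=\infty$, we impose a mild condition on the receiver's noise.

\begin{assumption}\label{as:P}
The law $P$ has a density $p$, and $\E|Z|^s<\infty$ and $\int p^{1+s}<\infty$ for some $s>0$.
\end{assumption}

Let $R_0$ be the standard Cauchy law and $r_0$ its density. Under Assumption~\ref{as:P}, the differential entropy $h(Z)$ is finite and $\E\ln(1/r_0(x+Z))\le c\,\omega(x)$. In particular, Lemma~\ref{lem:split} applies, by \eqref{eq:golden} with $R=R_0$. The next theorem needs no regularity of $Q$, which need not even have a density.

\begin{theorem}\label{th:coding}
Let $P$ satisfy Assumption~\ref{as:P}, and let $\E|W|^s<\infty$ for some $s>0$. For all $\epsilon,\eta\in(0,1)$,
\[
(1-\eta)\,nC(t_n)-O(\ln n)\le A_n(\Delta,\epsilon)\le\frac{nC(t_n)+\ln2}{1-\epsilon}.
\]
Thus $L=\sqrt2\liminf_{t\downarrow0}C(t)/t$, and $A_n\approx nC(t_n)$ whenever $nC(t_n)/\ln n\to\infty$.
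\end{theorem}
\begin{IEEEproof}
The upper bound is \eqref{eq:fano}. For the lower bound, take a common $s\le1$, let $\DD(\mu)\le\Delta/n$, and let $\imath=\ln(p(Z)/p_Y(Y))$ be the information density. Since $Y=V-W+Z$,
\[
\imath\le\ln\pi+\ln^+p(Z)+\ln^+\frac{r_0(Y)}{p_Y(Y)}+2\omega(Z)+2\omega(W)+2\omega(V).
\]
The first four random terms have exponential moments that are bounded independently of $\mu$. For the last one, the Donsker--Varadhan inequality gives
\[
s\,\E(\omega(V)-k)^+\le\DD(\mu)+\ln\E e^{s(\omega(W)-k)^+}\le\Delta/n+ce^{-sk}.
\]
Hence $\E(\imath-K)^+\le c/n$ for some $K=O(\ln n)$. In particular, $C(t_n)<\infty$.

For all real $y$ we have $\min(y,K)^2\le(K+2)(y+e^{-y}-1)$. As $\E e^{-\imath}\le1$, it follows that $\E[\min(\imath,K)^2]\le(K+2)\II(\mu)$. By Chebyshev's inequality, a sum of $n$ independent copies of $\imath$ exceeds
\[
n\II(\mu)-c\sqrt{n\II(\mu)\ln n}-c\ \ge\ (1-\eta)n\II(\mu)-c\ln n
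\]
with probability as close to one as desired, once $c$ is large.

Shannon's bound \cite[Th.~18.5]{PW} states that the expected error probability of the random code is at most $\Pr\{\sum_i\imath_i\le\ln|\cM|+\gamma\}+e^{-\gamma}$ for every $\gamma>0$. Apply it to $(1-\eta)\mu+\eta\delta_0$, where $\mu$ nearly attains $C(t_n)$. This input law has $n\DD\le(1-\eta)\Delta$ and $\II\ge(1-\eta)\II(\mu)$. Now use \eqref{eq:resolv} with a large key, and note that $\eta$ is arbitrary.
\end{IEEEproof}

For smooth $Q$, the function $C$ is governed by two separate effects. Small inputs contribute through the power-constrained capacity
\[
\Gamma(v)=\sup\Bigl\{\II(\mu)\colon\mu([-1,1])=1,\ \int x^2\dd\mu\le v\Bigr\}.
\]
Large inputs contribute through a truncated version of $d$:
\[
u_t(x)=\one\{|x|>1\}\,\E\phi_t(x+Z),\qquad\phi_t=\min\{\ln^+(1/p),\,T\}.
\]

\begin{theorem}\label{th:smooth}
Let $Q$ be smooth and let $P$ satisfy Assumption~\ref{as:P}. Then $B=\inf_\nu\|q''/(2q)+g_\nu\|$ is positive, $A_n\approx nC(t_n)$, and, as $t\downarrow0$:
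\begin{enumerate}
\item $C(t)\asymp\Gamma(t)+tN(u_t)$;
\item if $\Gamma(t)=o(tN(u_t))$, then $C(t)\sim tN(u_t)$;
\item if $\Gamma(t)/(t\ln(1/t))\to\infty$, then $C(t)\sim\Gamma(t/B)$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:smooth}. Part 3) says that, above the scale $\sqrt n\ln n$, covertness is equivalent to the power constraint $t_n/B$, whatever the shape of the smooth eavesdropper noise.

\section{Examples}\label{sec:ex}

\subsection{Gaussian eavesdropper}
Let $W\sim\mathcal N(0,\sigma_e^2)$. Then $h_0=(w^2-\sigma_e^2)/(2\sigma_e^4)$ and $\langle h_0,g_x\rangle=x^2/(2\sigma_e^4)\ge0$. Hence $B=\|h_0\|=1/(\sqrt2\sigma_e^2)$.

Suppose that $d(x)\le Jx^2/2$ for all $x$, with $d(x)\sim Jx^2/2$ as $x\to0$. Then $f=Jw^2/2$ is admissible, and $\nu=(\delta_y+\delta_{-y})/(2y^2)$ matches it as $y\to0$. So $L=J\sigma_e^2$. For Laplace and Cauchy receiver noise of scale $b$, this gives $L=\sigma_e^2/b^2$ and $L=\sigma_e^2/(2b^2)$, respectively.

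Next let $Z$ be uniform on $[0,1]$. An input with $|X|<1/2$ and distribution function $F$ has
\begin{equation}\label{eq:unif}
\II=\int H_{\rm b}(F(y))\dd y=\int_0^1F^{-1}(u)\ln\frac u{1-u}\dd u\le\frac{\pi}{\sqrt3}\sqrt{\E X^2}.
\end{equation}
Scaled finite approximations of the logistic law approach equality. By Lemma~\ref{lem:split}, allowing $|X|\le1$ changes the supremum at power $v$ by $O(v\ln(1/v))$. Thus $\Gamma(v)\sim\pi\sqrt{v/3}$, and Theorem~\ref{th:smooth} gives
\begin{equation}
A_n\approx\pi\sigma_e\sqrt{2/3}\;\Delta^{1/4}n^{3/4}.
\end{equation}
By contrast, $L=0$ when both parties have this uniform noise \cite[App.~A]{BLW}.

Finally let $p(z)\propto e^{-|z|^\beta}$ with $0<\beta<1/2$. For $|x|\le1$, the ratio $p(z-x)/p(z)$ lies in $[1/e,e]$. So $d(x)$ and $\II(\frac12\delta_0+\frac12\delta_x)$ are both of order $\E[(|Z-x|^\beta-|Z|^\beta)^2]\asymp|x|^{1+2\beta}$. Hence $\Gamma(v)\asymp v^{1/2+\beta}$ and $A_n\asymp n^{3/4-\beta/2}$.

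\subsection{Exponential eavesdropper}
Let $W$ be exponential with mean $1$, and let $P$ be arbitrary. Let $\hat d$ be the least concave majorant of $\tau\mapsto d(\ln(1+\tau))$ on $[0,\infty)$. Then
\begin{equation}\label{eq:exp}
L^2=2\int_0^\infty\hat d'(\tau)^2\dd\tau ,
\end{equation}
with $L=\infty$ if $\hat d$ is infinite or is discontinuous at $0$.

To see this, note that $\langle g_x,g_y\rangle=e^{\min(x,y)}-1$. Thus $g_x\mapsto\one_{[0,e^x-1]}$ extends to an isometry onto $L^2(0,\infty)$. By Lemma~\ref{lem:dual}, $N(d)^2$ is the least value of $\int F^2$ subject to $\int_0^\tau F\ge d(\ln(1+\tau))$ for all $\tau$. By rearrangement we may take $F$ nonnegative and nonincreasing, and then $\int_0^\tau F\ge\hat d(\tau)$. Integrating this inequality against the nonnegative measures $-\mathrm d\hat d'$ and $-\mathrm dF$ gives $\int(\hat d')^2\le\int F\hat d'\le\int F^2$. So $F=\hat d'$ is optimal.

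For exponential receiver noise of mean $b$, we have $d(x)=x/b$ on $\cX$, and \eqref{eq:exp} gives $L=\sqrt2/b$.

\subsection{Power-law eavesdropper}
Let $Q$ be smooth with $q(w)\sim a|w|^{-1-\alpha}$ as $|w|\to\infty$. This covers the Student laws and the non-Gaussian symmetric stable laws. For arbitrary $P$, the square-root law holds if and only if
\begin{equation}\label{eq:crit}
\sup_{0<|x|\le1}\frac{d(x)}{x^2}<\infty\qquad\text{and}\qquad\sum_{j\in\mathbb Z}q(j)\sup_{j\le x<j+1}d(x)^2<\infty .
\end{equation}
For $Z\sim\mathcal N(0,\sigma^2)$, this means $\alpha>4$. For the same receiver and $\alpha<4$,
\begin{equation}\label{eq:heavy}
A_n\approx\sqrt{\frac{4a\,n\Delta}{\alpha(4-\alpha)\sigma^\alpha}}\;(\ln n)^{1-\alpha/4}.
\end{equation}
Both statements are derived in Appendix~\ref{app:heavy}.

\subsection{Two Cauchy noises}
Let $W$ be standard Cauchy and let $Z$ be Cauchy of scale $b\ge1$. With $r=1-1/b$,
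\begin{equation}\label{eq:cauchy}
L=2\Bigl(\sum_{j\ge1}\frac{(1-r^j)^2}{j^2}\Bigr)^{1/2}.
\end{equation}
Indeed, the Poisson integral formula gives $\E\ln(y^2+(x+W)^2)=\ln((y+1)^2+x^2)$ for $y>0$. It follows that $d(x)=\ln(1+x^2/(4b^2))$, and that $f(w)=\ln((2b-1)^2+w^2)$ is admissible with equality for all $x$. Write $W=\tan(\theta/2)$ with $\theta$ uniform on $(-\pi,\pi)$. Then
\[
f-\E f(W)=2\sum_{j\ge1}(-1)^j\frac{1-r^j}{j}\cos j\theta=\int_r^1g^{(\rho)}\frac{\mathrm d\rho}\rho,\qquad g^{(\rho)}=2\sum_{j\ge1}(-\rho)^j\cos j\theta .
\]
The bounded function $g^{(\rho)}$ equals $\int g_x\dd\nu$ for the Cauchy law $\nu$ of scale $2\rho/(1-\rho)$. So every admissible $\tilde f$ has $\langle\tilde f,g^{(\rho)}\rangle\ge\langle f,g^{(\rho)}\rangle$. Integrating over $\rho$ and using the Cauchy--Schwarz inequality gives $\Var[\tilde f(W)]\ge\Var[f(W)]$. Parseval's identity yields \eqref{eq:cauchy}.

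\section{The Key Length}\label{sec:key}
Define $L(\kappa)$ as in \eqref{eq:L}, but allowing only codes with $\ln|\cK|\le\kappa\sqrt{n\Delta}$.

\begin{theorem}\label{th:key}
If $Q$ is regular and $P$ is any probability law, then for every $\kappa>0$,
\begin{equation}\label{eq:key}
L(\kappa)=\sup\Bigl\{\sqrt2\int d\dd\nu\colon\ \|g_\nu\|\le1,\ \ \sqrt2\int(e-d)\dd\nu\le\kappa\Bigr\}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
For achievability, shrink a feasible $\nu$ so that both constraints are strict. Use the code built from \eqref{eq:sparse} with the largest permitted key, choosing $r$ so that $r+\kappa/\sqrt2>\int e\dd\nu$. For $\theta\in(0,1]$, the last term of \eqref{eq:resolv} is at most $\theta^{-1}(|\cM||\cK|)^{-\theta}\E e^{\theta\jmath}$. Since $g_\nu\ge-|\nu|$ has mean zero and finite variance,
\[
(\E e^{\theta\jmath})^{1/n}\le1+t\sum_x\nu\{x\}\Bigl(\int\ell_x^{1+\theta}\dd Q-1\Bigr)+O(t^2).
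\]
As $\theta\downarrow0$, the sum is $\theta\int e\dd\nu+o(\theta)$. For a small fixed $\theta$, the last term of \eqref{eq:resolv} therefore vanishes as $n\to\infty$.

For the converse, denote the right-hand side of \eqref{eq:key} by $S(\kappa)$, for all real $\kappa$. Boundedness of $q$ and the moment condition give $\ln q\in L^2(Q)$. Since $\langle-\ln q,g_x\rangle=e(x)$, we have $N(e)<\infty$. If $N(d)=\infty$, then $S(\kappa)=\infty$ and there is nothing to prove.

Otherwise $S$ is concave, nondecreasing, and finite on $[0,\infty)$, so it has a supergradient $\lambda\ge0$ at $\kappa$. This means that $u=(1+\lambda)d-\lambda e$ satisfies $\sqrt2N(u)\le S(\kappa)-\lambda\kappa$. Take a covert code, and truncate $\bar\mu$ to $\mu'$ as in Lemma~\ref{lem:trunc}. By \eqref{eq:fano} and \eqref{eq:Imu},
\[
(1-\epsilon)\ln|\cM|\le n\int d\dd\mu'+o(\sqrt n).
\]
Since the encoder is deterministic,
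\[
\ln|\cM|+\ln|\cK|\ge I(X^n;V^n)=n\int e\dd\bar\mu-D(P_{V^n}\|Q^{\times n})\ge n\int e\dd\mu'-\Delta .
\]
Combine these inequalities with weights $1+\lambda$ and $\lambda$. Lemmas~\ref{lem:dual} and~\ref{lem:trunc} give $\int u\dd\mu'\le(N(u)+o(1))t_n$, so
\[
\bigl(1-(1+\lambda)\epsilon\bigr)\ln|\cM|\le\lambda\ln|\cK|+n\int u\dd\mu'+o(\sqrt n)\le(S(\kappa)+o(1))\sqrt{n\Delta}.
\]
\end{IEEEproof}

\begin{remark}
If $d\ge e$, then $L(\kappa)=L$ for every $\kappa>0$. In particular, a key of $o(\sqrt n)$ nats suffices whenever both parties have the same regular noise. In \cite{BLW} this is shown for Gaussian and exponential noise, and the general bound there is $O(n)$.
\end{remark}

\section{Concluding Remarks}\label{sec:concl}
One might hope that Theorem~\ref{th:exact} holds with no condition on $Q$. This is false. Let $q(w)\propto w^2e^{-w^2/2}$, and let $Z$ be uniform on $[0,1]$. Then $\|g_\nu\|=\infty$ whenever $\nu$ charges a nonzero point, so $N(d)=0$. Moreover, $f(w)=\eta/|w|$ is admissible for every $\eta>0$, because $\E f(x+W)=\infty$ for $x\ne0$. Both expressions for $L$ would thus give $0$.

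However, for $\mu=\frac12(\delta_x+\delta_{-x})$ with small $x>0$, Taylor's formula gives $|g_\mu(w)|\le cx^2e^{2|w|}/w^2$. By \eqref{eq:psi},
\[
\DD(\mu)\le cx^2\int_0^1\ln(1+cx^2/w^2)\dd w+cx^4=O(x^3),
\]
while $\II(\mu)=2x\ln2$ by \eqref{eq:unif}. Theorem~\ref{th:coding} now shows that $A_n$ is at least of order $n^{2/3}$, so $L=\infty$. For such irregular noise, the $\chi^2$ formula has to be replaced by the expression in Theorem~\ref{th:coding}.

We do not know the weakest condition on $Q$ under which Theorem~\ref{th:exact} holds for every $P$. Also, when $L=\infty$ and neither part 2) nor part 3) of Theorem~\ref{th:smooth} applies, that theorem gives only the order of the throughput. The constant is then known only through $C(t)$.

\appendices
\section{Regular Noise Laws}\label{app:reg}
Let $q(w)\propto e^{-|w|^\beta}$ on $\R$, or $q(w)\propto w^{k-1}e^{-w^\beta}$ on $(0,\infty)$, where $\beta>0$ and $k\ge1$. Other scales are treated in the same way. Part 1) of Assumption~\ref{as:Q} holds because $\ell_x(w)\le e^{|w|^\beta}$. Part 2) holds because $G(w)\le c|w|^c\exp(c|w|^{\beta-1})$ for $|w|>w_0$. For $x\in\mathcal S$,
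\[
q(w)/q(w+x)\le\exp(|w+x|^\beta-|w|^\beta)\le\exp(|w|^\beta/4+c|x|^\beta).
\]
Since $e^{\Lambda(x)}=\E[(q(W)/q(W+x))^2]$, we get $\Lambda(x)\le c(1+|x|^\beta)$, and part 3) follows.

Next let $q$ be positive and $C^2$, with $q(w)\asymp(1+|w|)^{-1-\alpha}$ and $|q'|+|q''|\le cq$. This covers the Student laws and, by the tail expansions of stable densities and their derivatives \cite{Zol}, the non-Gaussian symmetric stable laws. Here $G$ is bounded and $q(w)/q(w+x)\le c(1+|x|)^{1+\alpha}$. Hence $\Lambda\le c\,\omega$, and $Q$ is smooth.

\section{Proof of Theorem~\ref{th:smooth}}\label{app:smooth}
The function $\Gamma$ is concave and nondecreasing, with $\Gamma(0)=0<\Gamma(1)$. Hence $\Gamma(t)\ge t/c$ for $t\le1$, and $\Gamma(\lambda t)\le\lambda\Gamma(t)$ for $\lambda\ge1$. Part 1) will thus imply $A_n\approx nC(t_n)$, by Theorem~\ref{th:coding}. Lemma~\ref{lem:four} gives $N(u_t)\le cT$. It also gives $B>0$, since $h_0=q''/(2q)$ is the limit of $(g_y+g_{-y})/(2y^2)$ as $y\to0$.

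\subsection{Upper bound for parts 1) and 2)}
Let $\DD(\mu)\le t^2/2$, and let $\mu_0$ be $\mu$ conditioned on $[-1,1]$. By Lemma~\ref{lem:four}, $\int y^2\dd\mu_0\le ct$ and $\mu\{|x|>1\}\le ct$. Apply \eqref{eq:golden} with $R=(1-t)\mu_0*P+tR_0$. The inputs in $[-1,1]$ contribute at most $\II(\mu_0)-\ln(1-t)\le c\Gamma(t)$.

For $|x|>1$, use convexity of the divergence and the bound $(1-t)p(z-y)+tr_0(z)\ge\frac12r_0(z)\max\{p(z-y),t\}$. They give
\[
D(P_x\|R)\le\int\E\phi_t(x-y+Z)\dd\mu_0(y)+c\,\omega(x)\le u_t(x)+T\int\tau(y)\dd\mu_0(y)+c\,\omega(x),
\]
where $\tau(y)$ is the total variation distance between $P_y$ and $P$.

By Pinsker's inequality, $\II(\frac12\delta_0+\frac12\delta_y)\ge\tau(y)^2/2$. Mix this input law, with weight $t/(t+y^2)$, into $\delta_0$. The mixture has power at most $t$, so $\tau(y)^2\le2\Gamma(t)(1+y^2/t)$ for $|y|\le1$. Therefore $\int\tau\dd\mu_0\le c\sqrt{\Gamma(t)}$. Note that $tT\sqrt{\Gamma(t)}\le c\Gamma(t)$. Since $0\le u_t\le T$, parts 1) and 3) of Lemma~\ref{lem:trunc} now give
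\begin{equation}\label{eq:up}
\II(\mu)\le\int u_t\dd\mu'+c\Gamma(t)\le(1+o(1))tN(u_t)+c\Gamma(t).
\end{equation}

\subsection{Lower bounds for parts 1) and 2)}
Take an input law on $[-1,1]$ with power at most $v$, and subtract its mean. This does not change $\II$. Since $\|g_x+xq'/q\|\le cx^2$ for $|x|\le2$, the resulting law has $\DD(\mu)\le\|g_\mu\|^2\le cv^2$. Hence $C(t)\ge\Gamma(t)/c$.

Next fix $\eta>0$. Consider the functions $\int_{|x|\le1}g_x\dd\nu$ with $\|g_\nu\|\le1$. By \eqref{eq:taylor}, Lemma~\ref{lem:four}, and continuity of $h_x$, they form a totally bounded subset of $L^2(Q)$. Fix a finite $\eta$-net in this set.

Take a nearly optimal $\nu$ for $N(u_t)$, and replace its part on $[-1,1]$ by the measure that gives the nearest element of the net. The new $\nu$ has $\|g_\nu\|\le1+\eta$ and $\int u_t\dd\nu\ge(1-\eta)N(u_t)$, and $|\nu|$ is bounded independently of $t$. Let $\mu$ be given by \eqref{eq:sparse} with $\nu/(1+2\eta)$ in place of $\nu$. By \eqref{eq:psi}, $\DD(\mu)\le t^2/2$ for small $t$.

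Since $\mu*p\le2\max(p,t)\max(1,\nu*p)$, we have for $|x|>1$
\[
D(P_x\|\mu*P)\ge u_t(x)-h(Z)-\ln2-\E\ln^+p(x+Z)-\E\ln^+(\nu*p)(x+Z).
\]
The last two terms are bounded uniformly in $x$ and $t$. Indeed, for a nonnegative function $v$, H\"older's inequality gives $\E[v(x+Z)^s]\le\|p\|_{1+s}\|v\|_{1+s}^s$ in Lebesgue norms, and $\|\nu*p\|_{1+s}\le|\nu|\|p\|_{1+s}$. The equality case of \eqref{eq:golden} yields
\[
C(t)\ge\frac{1-\eta}{1+2\eta}\,tN(u_t)-ct .
\]
Together with \eqref{eq:up} and $C(t)\ge\Gamma(t)/c\ge t/c$, this proves parts 1) and 2).

\subsection{Part 3)}
Let $\varepsilon_\rho=\sup_{|x|\le\rho}\|h_x-h_0\|$, which tends to $0$ with $\rho$. Fix a small $\rho$. Given $\DD(\mu)\le t^2/2$, put $v=\int_{|x|\le\rho}x^2\dd\mu$. By \eqref{eq:taylor}, $g_{\mu'}$ is within distance $v\varepsilon_\rho$ of $vh_0-\beta q'/q+g_\nu$ for some real $\beta$ and some $\nu$. This function has norm at least $vB$, because $\mp q'/q$ is the limit of $g_{\pm y}/y$ as $y\downarrow0$. Part 3) of Lemma~\ref{lem:trunc} gives $v\le(1+o(1))t/(B-\varepsilon_\rho)$. Lemma~\ref{lem:split} with $\cE=\{|x|>\rho\}$ gives $\II(\mu)\le\Gamma(v)+O(tT)$. Letting $t\downarrow0$ and then $\rho\downarrow0$ proves the upper bound.

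For the lower bound, fix $\eta>0$, $\nu$ with $\|h_0+g_\nu\|\le B+\eta$, and $\rho<1/3$ with $\varepsilon_{3\rho}\le\eta$. Let $v=t/(B+3\eta)$, and take an input that attains $\Gamma(v)$ up to $t$. Move its mass outside $[-\rho,\rho]$ to $0$, which loses $O(tT)$ by Lemma~\ref{lem:split}. Subtract the mean, and add an independent symmetric two-point variable to raise the variance to $v$. Neither step decreases $\II$.

For small $t$, the resulting law $\mu_0$ lives on $[-3\rho,3\rho]$, and $\|g_{\mu_0}-vh_0\|\le\eta v$. Put $\mu=(1-v|\nu|)\mu_0+v\nu$. Then $\|g_\mu\|\le(B+2\eta+o(1))v$ and $g_\mu^-\le\min(1,cvG)$. By dominated convergence, $\int(g_\mu^-)^3\dd Q=o(v^2)$. So \eqref{eq:psi} gives $\DD(\mu)\le t^2/2$ for small $t$. Concavity gives $\II(\mu)\ge(1-v|\nu|)(\Gamma(v)-O(tT))$, and $\eta$ is arbitrary.

\section{Derivation of \eqref{eq:crit} and \eqref{eq:heavy}}\label{app:heavy}
If $\|g_\nu\|\le1$, then Lemma~\ref{lem:four} and \eqref{eq:taylor} show that
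\begin{equation}\label{eq:bnu}
b=\int_{|x|>1}\ell_x\dd\nu\quad\text{satisfies}\quad0\le b\le g_\nu+cG .
\end{equation}

Assume \eqref{eq:crit}, and let $\nu_j=\nu([j,j+1)\setminus[-1,1])$. On $[j,j+1)$ we have $b\ge\nu_j/(c\,q(j))$, so $\sum_j\nu_j^2/q(j)\le c$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:four} give $\int d\dd\nu\le c$. Hence $N(d)<\infty$.

Conversely, let $N(d)<\infty$. The measures $(\delta_x+\delta_{-x})/x^2$ give the first condition in \eqref{eq:crit}. For the second, pick any $x_j\in[j,j+1)$ and let $\nu=\sum_{|j|\le M}q(j)d(x_j)\delta_{x_j}$. For power-law tails, $\sum_jq(j)q(\cdot-x_j)\le cq$. The Cauchy--Schwarz inequality then gives $\|g_\nu\|^2\le\int(\nu*q)^2/q\le c\int d\dd\nu$. Hence $\sum_{|j|\le M}q(j)d(x_j)^2=\int d\dd\nu\le cN(d)^2$, uniformly in $M$ and the $x_j$.

Now let $Z\sim\mathcal N(0,\sigma^2)$ and $\alpha<4$. Put $k(x)=\min\{x^2/(2\sigma^2),T\}$ and $\lambda=\sigma\sqrt{2T}$. Direct integration gives
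\begin{equation}\label{eq:knorm}
\|k\|^2\sim\frac{8a}{\alpha(4-\alpha)}T^2\lambda^{-\alpha}\to\infty .
\end{equation}
The function $\sqrt k$ is Lipschitz uniformly in $T$. So, for each fixed $\eta>0$,
\[
|\E k(x+Z)-k(x)|\le\eta k(x)+c,\qquad\E k(x+W)\ge(1-\eta)k(x)-c .
\]
Since $\phi_t=k+O(1)$, the first inequality and Lemma~\ref{lem:four} give $|N(u_t)-N(k)|\le\eta N(k)+c$. We claim that $N(k)\sim\|k\|$. As $\Gamma(t)\le t/(2\sigma^2)$ and $\ln(1/t_n)\sim\frac12\ln n$, this claim, \eqref{eq:knorm}, and part 2) of Theorem~\ref{th:smooth} yield \eqref{eq:heavy}.

For the upper bound, let $\|g_\nu\|\le1$. By \eqref{eq:bnu},
\[
(1-\eta)\int k\dd\nu-c\le\langle k,b\rangle\le\|k\|+c\langle k,G\rangle=(1+o(1))\|k\|.
\]
The last step holds because $k/\|k\|$ tends to $0$ locally uniformly, and hence weakly.

For the lower bound, let $\nu$ have the density $\tau=kq\one\{\eta\lambda\le|x|\le\lambda/\eta\}$. By Lemma~\ref{lem:dual}, the inequality $\int k\dd\nu\le N(k)\|g_\nu\|$ also holds for this compactly supported $\nu$. We have $\int k\dd\nu=\int\tau^2/q$ and $\|g_\nu\|^2\le\int(\tau*q)^2/q$.

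Write $\tau(\lambda y)=T\lambda^{-1-\alpha}\tau_T(y)$. Then $\tau_T$ converges uniformly to a bounded, compactly supported, piecewise continuous function. Also $(\tau*q)(\lambda y)=T\lambda^{-1-\alpha}\E\tau_T(y-W/\lambda)$. This expectation converges almost everywhere to the same limit and is at most $c(1+|y|)^{-1-\alpha}$. Furthermore, $\lambda^{-1-\alpha}/q(\lambda y)\le c(1+|y|)^{1+\alpha}$. Dominated convergence gives $\int(\tau*q)^2/q\sim\int\tau^2/q$, so $N(k)^2\ge(1-o(1))\int\tau^2/q$. The limit of $\int\tau^2/q$ divided by $\|k\|^2$ tends to $1$ as $\eta\downarrow0$, which proves the claim.

\begin{thebibliography}{99}
\bibitem{BGT} B.~A. Bash, D.~Goeckel, and D.~Towsley, ``Limits of reliable communication with low probability of detection on AWGN channels,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~31, no.~9, 2013.
\bibitem{CBJ} P.~H. Che, M.~Bakshi, and S.~Jaggi, ``Reliable deniable communication: Hiding messages in noise,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2013.
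\bibitem{WWZ} L.~Wang, G.~W. Wornell, and L.~Zheng, ``Fundamental limits of communication with low probability of detection,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~6, 2016.
\bibitem{Bloch} M.~R. Bloch, ``Covert communication over noisy channels: A resolvability perspective,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~5, 2016.
\bibitem{BLW} C.~Bouette, L.~Luzzi, and L.~Wang, ``Covert communication over additive-noise channels,'' \emph{IEEE Trans. Inf. Theory}, 2025; arXiv:2402.16475.
\bibitem{BLW0} C.~Bouette, L.~Luzzi, and L.~Wang, ``Covert communication over two types of additive noise channels,'' in \emph{Proc. IEEE Inf. Theory Workshop}, 2023; arXiv:2303.11697.
\bibitem{TSB} M.~Tahmasbi, A.~Savard, and M.~R. Bloch, ``Covert capacity of non-coherent Rayleigh-fading channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~4, 2020.
\bibitem{Bar} E.~W. Barankin, ``Locally best unbiased estimates,'' \emph{Ann. Math. Statist.}, vol.~20, no.~4, 1949.
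\bibitem{Pre} V.~V. Prelov, ``Asymptotic behavior of the capacity of a continuous channel with large smooth noise,'' \emph{Probl. Inf. Transm.}, vol.~16, no.~2, pp.~81--92, 1980.
\bibitem{Hay} M.~Hayashi, ``General nonasymptotic and asymptotic formulas in channel resolvability and identification capacity and their application to the wiretap channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~4, 2006.
\bibitem{PW} Y.~Polyanskiy and Y.~Wu, \emph{Information Theory: From Coding to Learning}. Cambridge Univ. Press, 2025.
\bibitem{Zol} V.~M. Zolotarev, \emph{One-Dimensional Stable Distributions}. Amer. Math. Soc., 1986.
\end{thebibliography}
\end{document}
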